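\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\db}{\bar{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hO}{\hat{\Omega}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diam}{diam}

\title{Spectral bounds for degenerating Calabi-Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

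\begin{document}
\begin{abstract}
We prove that on any polarized Calabi-Yau degeneration family, the nonzero eigenvalues of the Ricci-flat metrics on $(0,q)$-forms are bounded below by a constant times the inverse square of the diameter. This gives the sharp order of the spectral gap of the Dirac operator. At a large complex structure limit, we show that these eigenvalues converge to the Hodge spectrum of the real Monge-Amp\`ere metric on the essential skeleton.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the Hodge theory of Ricci-flat K\"ahler metrics as the complex structure degenerates. Our setting is that of Li-Tosatti \cite{LT}. Thus $\pi:X\to\Delta^*$ is a polarized Calabi-Yau degeneration family: a projective submersion over the punctured disc, meromorphic at $0$, with connected $n$-dimensional fibers $X_t$, trivial relative canonical bundle, and a relatively ample line bundle $L$. We write $\omega_t$ for the Ricci-flat K\"ahler metric on $X_t$ in the class $\frac{1}{|\log|t||}c_1(L)$.

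The size of these metrics is governed by the essential skeleton $\Sk(X)$, a simplicial complex of some dimension $0\leq m\leq n$ \cite{NX}. The case $m=n$ is that of a large complex structure limit. By \cite{LT} and \cite{RZ} respectively, as $t\to0$ we have
\begin{equation}\label{diam}
\diam(X_t,\omega_t)\asymp 1\ \text{ if } m>0,\qquad \diam(X_t,\omega_t)\asymp|\log|t||^{-\frac12}\ \text{ if } m=0,
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. For $m=n$ this was conjectured by Kontsevich-Soibelman \cite{KS}, as part of the prediction that $X_t$ collapses to a real Monge-Amp\`ere metric on the base of the SYZ fibration (see also \cite{GW}).

Their prediction came from conformal field theory, where the limit space is read off from the bottom of the spectrum. In fact \eqref{diam} is itself a spectral statement, since the first nonzero eigenvalue on functions is comparable to $\diam^{-2}$ by \cite{Ch,ZY}. It is then natural to ask whether the diameter also controls the spectrum on spinors, that is on $(0,q)$-forms. For $q>0$ this does not follow from comparison geometry. Already on almost flat manifolds of diameter one, collapsing can create arbitrarily small nonzero eigenvalues on $1$-forms \cite{CC}. On $X_t$, such an eigenvalue would correspond to a spinor which becomes parallel in the limit without being close to any parallel spinor. Our main theorem says that this never happens.

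\begin{thm}\label{th1}
Let $\pi:X\to\Delta^*$ be any polarized Calabi-Yau degeneration family. There is $C>0$ such that for all $0\leq q\leq n$ and all sufficiently small $t\neq 0$, every nonzero eigenvalue $\lambda$ of the Hodge Laplacian of $\omega_t$ on $(0,q)$-forms satisfies
$$\lambda\geq C^{-1}\diam(X_t,\omega_t)^{-2}.$$
\end{thm}

By conjugation and multiplication with the holomorphic volume form, the same bound holds in bidegrees $(q,0)$, $(n,q)$ and $(q,n)$, and so on all $1$-forms. Together with the upper bound on functions \cite{Ch}, it shows that the smallest positive eigenvalue of the Dirac operator is comparable to $\diam(X_t,\omega_t)^{-1}$. Equivalently, every spinor or $(q,0)$-form $\sigma$ satisfies the Poincar\'e inequality
$$\int_{X_t}|\sigma-\sigma_{\mathrm{par}}|^2\omega_t^n\leq C\diam(X_t,\omega_t)^2\int_{X_t}|\nabla\sigma|^2\omega_t^n,$$
where $\sigma_{\mathrm{par}}$ is its orthogonal projection to the parallel ones.

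When $m=n$ we can identify the limit of the whole spectrum. By work of Li \cite{L1,L2,L3} and Blum-Liu \cite{BL}, recalled in Section \ref{sectconv}, the metrics $\omega_t$ are asymptotically semi-flat over an open subset $U\subset\Sk(X)$ of full measure, and the base metric $g$ on $U$ is a real Monge-Amp\`ere metric. Let $\Box_g$ be the Hodge Laplacian of $(U,g)$, with the boundary condition that forms match across the faces of $\Sk(X)$. Its precise definition is also in Section \ref{sectconv}.

\begin{thm}\label{th2}
Suppose that $m=n$, and let $0\leq q\leq n$. Then $\Box_g$ has discrete spectrum on $q$-forms, and its kernel is isomorphic to $H^q(\Sk(X),\C)$. For every $k$, the $k$-th eigenvalue of the Hodge Laplacian of $\omega_t$ on $(0,q)$-forms converges as $t\to 0$ to the $k$-th eigenvalue of $\Box_g$ on $q$-forms.
\end{thm}

In other words, the Dolbeault complex of $\cO_{X_t}$ converges spectrally to the de Rham complex of the SYZ base. This is a metric form of the expectation that the structure sheaf is mirror to a section of the dual torus fibration. The recent results \cite{BL,L2,L3} are not used for Theorem \ref{th1}. We do not address the Gromov-Hausdorff part of the Kontsevich-Soibelman conjecture, nor forms of bidegree $(p,q)$ with $0<p,q<n$, whose Weitzenb\"ock formula involves the full curvature tensor.

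Under a two-sided sectional curvature bound, the spectra of forms and spinors on collapsing manifolds were described by Lott \cite{Lo1,Lo2}, but such a bound fails here already for K3 surfaces \cite{GW}. For spectral convergence under Ricci curvature bounds see Honda \cite{Ho}. For degenerations of K\"ahler manifolds, small eigenvalues on functions are studied by Cao \cite{Ca}, and Hattori \cite{Ha} proved spectral convergence for sections of a prequantum line bundle on collapsing K3 surfaces. When $n\leq 2$, Theorem \ref{th1} reduces to the case of functions. The first new case is that of $1$-forms on threefolds.

The proof goes as follows. An eigenform $a$ with small eigenvalue is pointwise bounded with respect to the Ricci-flat metric. In Section \ref{sectprel} we extend the cohomological argument of \cite{LT} to convert this into $L^2$ bounds for $a$ and $\db a$ in an explicit model metric. In Sections \ref{sectforms} and \ref{sectlim} we show that such bounds give a weak limit, which is a form on the dual complex of the central fiber with coefficients in the cohomology of the strata. The Ricci-flat norm of $a$ is a Serre duality pairing of $a$ with another eigenform, and in Section \ref{sectpair} we pass this pairing to the limit by compensated compactness. A small eigenvalue would then produce more cohomology on the central fiber than there is, as we see in Section \ref{sectgap}. The idea of matching small eigenvalues against a spectral sequence goes back to Mazzeo-Melrose \cite{MM} and Lott \cite{Lo1}. The point here is that it can be carried out with no description of the Ricci-flat metric on any part of $X_t$.

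\section{Model metrics and eigenforms}\label{sectprel}
In this section we fix notation and prove the basic bounds on eigenforms. Throughout, $C$ denotes a constant independent of $t$, and $|t|$ is small.

A finite base change only rescales $\omega_t$ by a constant. So by \cite{KKMS} we may fix a projective semistable model $\pi:\X\to\Delta$, with central fiber $X_0=\sum_{i\in I}E_i$, such that the nonempty strata $E_J=\bigcap_{j\in J}E_j$ are connected. We fix a K\"ahler metric $\omega_\X$ on $\X$. The dual complex $\Gamma\subset\R^I$ is the union of the simplices
$$\Gamma_J=\Big\{x\in\R^I_{\geq0}\ \Big|\ \sum_i x_i=1,\ x_i=0\text{ for }i\notin J\Big\},\qquad E_J\neq\emptyset.$$
Choose a section $\Omega$ of $K_\X$ with divisor $\sum\kappa_iE_i$, where $\min\kappa_i=0$, and write $\Omega=\Omega_t\wedge d\pi$ along $X_t$. Then $\Sk(X)$ is the union of the $\Gamma_J$ with $\kappa_j=0$ for all $j\in J$. Let $\cT$ be the set of those $J$ which give its $m$-dimensional faces. If $J\in\cT$, then every other component $E_i$ which meets $E_J$ has $\kappa_i\geq1$.

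We put
$$\ell=|\log|t||,\qquad \omega=\ell\omega_t\in c_1(L),\qquad \mu_t=\frac{\omega^n}{\int_{X_t}\omega^n},\qquad D=\sqrt{\ell}\,\db.$$
By \eqref{diam}, the diameter $d_t$ of $(X_t,\omega)$ satisfies $d_t^2\asymp\ell$ if $m>0$, and $d_t\asymp1$ if $m=0$.

Choose defining sections $s_i$ of $E_i$ and Hermitian metrics on $\cO(E_i)$ such that $\prod|s_i|=|\pi|$. Let $y_i=-\log|s_i|$ and $x_i=y_i/\ell$. Then $\sum x_i=1$ on $X_t$, and $x:X_t\to\R^I$ has image within $O(1/\ell)$ of $\Gamma$. By \cite{BJ} (cf. \cite[\S2]{LT}),
\begin{equation}\label{volume}
\int_{X_t}i^{n^2}\Omega_t\wedge\ov{\Omega_t}\asymp\ell^m,\qquad x_*\mu_t\to\mu_0,
\end{equation}
where $\mu_0$ is a sum over $J\in\cT$ of positive multiples of the Lebesgue measure of $\Gamma_J$. We set $\hO=c_m\ell^{-m/2}\Omega_t$, with a constant $c_m\neq0$ to be fixed in Lemma \ref{test}.

Our model metric is a global variant of the one in \cite[\S3]{LT}. The forms $i\partial\db y_i$ extend smoothly to $\X$, so for a large constant $A$,
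$$\omega'=A\omega_\X+\frac{\ell}{2}\sum_i i\partial\db (x_i^2)\ \asymp\ \omega_\X+\frac1\ell\sum_i i\partial y_i\wedge\db y_i$$
is a K\"ahler metric on $X_t$ in the class $A[\omega_\X]$. An adapted chart on $\X$ is a polydisc with coordinates $((z_k)_{k\in K},w)$, where $K\subset I$, in which $E_k=\{z_k=0\}$ and $\pi=\prod_K z_k$. In such a chart
\begin{equation}\label{model}
\omega'\asymp\sum_{k\in K}\Big(|z_k|^2+\frac1\ell\Big)\Big|\frac{dz_k}{z_k}\Big|^2+|dw|^2.
\end{equation}
We write $\|\cdot\|'$ for the $L^2$ norm of $\omega'$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm defined by $\omega$ and $\mu_t$.

\begin{lem}\label{compare}
We have $|Dx_i|_{\omega'}\leq C$ and $|\hO|_{\omega'}\leq C$. Every $(0,q)$-form $a$ on $X_t$ satisfies $\|a\|'\leq C\sup|a|_\omega$.
\end{lem}
\begin{proof}
The first bound is clear. For the second, work at a point of an adapted chart and label the smallest of the $z_k$ as $z_0$, so that $|z_0|\leq|t|^{1/(n+1)}$. Using $w$ and the other $\log z_k$ as coordinates, \eqref{model} gives
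$$|\hO|^2_{\omega'}\leq C\ell^{-m}|z_0|^{2\kappa_0}\prod_{k\neq0}\frac{|z_k|^{2\kappa_k}}{|z_k|^2+\ell^{-1}}.$$
If $\kappa_0>0$ this tends to zero. If $\kappa_0=0$, then at most $m$ of the other $\kappa_k$ vanish, so it is bounded.

For the last claim, diagonalizing $\omega$ with respect to $\omega'$ shows that
$$|a|^2_{\omega'}\,\omega'^n\leq C|a|^2_\omega\,\omega^q\wedge\omega'^{n-q},$$
and $\int_{X_t}\omega^q\wedge\omega'^{n-q}$ is an intersection number independent of $t$.
\end{proof}

Since $\omega$ is Ricci-flat, its Hodge Laplacian $\Box$ equals $\nabla^*\nabla$ on $(0,q)$-forms. Define an antilinear map $\star$ from $(0,q)$-forms to $(0,n-q)$-forms by the pointwise identity $a'\wedge\star a\wedge\hO=(a',a)_\omega\,\mu_t$. In particular
\begin{equation}\label{star}
\langle a',a\rangle=\int_{X_t}a'\wedge\star a\wedge\hO.
\end{equation}
The map $\star$ is parallel, so it commutes with $\Box$, and $|\star a|_\omega\asymp|a|_\omega$ by \eqref{volume}.

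\begin{lem}\label{eigen}
Fix $\Lambda$ and suppose $\ve d_t\leq\Lambda$. Let $V$ be the span of the $(0,q)$-eigenforms of $\Box$ with eigenvalue at most $\ve^2$. Then $\dim V\leq C$, and every $a\in V$ satisfies
$$\sup|a|_\omega+\|a\|'\leq C\|a\|,\qquad \sup|\db a|_\omega+\|\db a\|'\leq C\ve\|a\|.$$
\end{lem}
\begin{proof}
Let $s=d_t^2$. The kernel of $e^{-s\Box}$ is dominated by the scalar heat kernel \cite{HSU}. With respect to $\mu_t$, the latter is at most $C(n)$ at time $s$ by \cite{LY}. Taking the trace bounds $\dim V$. Writing $a=e^{-s\Box}(e^{s\Box}a)$ gives $\sup|a|_\omega\leq Ce^{\Lambda^2}\|a\|$. The same applies to $\db a$, because $\db$ commutes with $\Box$, and $\|\db a\|\leq\ve\|a\|$. We conclude with Lemma \ref{compare}.
\end{proof}

\section{Forms on the dual complex}\label{sectforms}
Here we describe the complex in which limits of $(0,q)$-forms will lie.

Let $H_J^k\cong H^k(E_J,\cO)$ be the space of antiholomorphic $k$-forms on $E_J$, and let $H_J=\bigoplus_kH_J^k$. For $J'\subset J$ there is a restriction map $H_{J'}\to H_J$. These maps define a cellular sheaf $\mathcal{H}$ on $\Gamma$, with stalk $H_J$ on the interior of $\Gamma_J$. Its cochain complex is $\mathcal{C}=\bigoplus_JH_J$, where $H_J^k$ has degree $|J|-1+k$.

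Let $\cA$ be the complex of germs along $\Gamma$ of smooth forms on $\R^I$ with coefficients in $\mathcal{H}$, graded by total degree. By a partition of unity, each $u\in\cA$ is a finite sum
\begin{equation}\label{elem}
u=\sum f\wedge\beta,\qquad \beta\in H_J,\quad f\text{ compactly supported in }\{x_j>0\text{ for all }j\in J\}.
\end{equation}
It restricts to an $H_J$-valued form $u_J$ on each $\Gamma_J$. For sign conventions we regard $u_J$ as a form on $\Gamma_J\times E_J$.

\begin{lem}\label{cohom}
The map $u\mapsto(\int_{\Gamma_J}u_J)_J$ induces an isomorphism $H^q(\cA)\cong H^q(\mathcal{C})$, and these spaces have dimension $h^q:=\dim H^q(X_t,\cO)$.
\end{lem}
\begin{proof}
The first claim is de Rham's theorem. It holds for the constant sheaf on a closed face, and every cellular sheaf has a finite resolution by sums of these. The complex $\mathcal{C}$ includes quasi-isomorphically in the Dolbeault double complex of the resolution
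$$0\to\cO_{X_0}\to\bigoplus_{|J|=1}\cO_{E_J}\to\bigoplus_{|J|=2}\cO_{E_J}\to\cdots,$$
so $H^q(\mathcal{C})=H^q(X_0,\cO)$. Lastly, $\dim H^q(\cO)$ is constant in a flat projective family with Du Bois fibers \cite{DJ,KK}, and $X_0$ is Du Bois.
\end{proof}

Let $\cW$ be the space of collections $u=(u_J)$, where $u_J$ is an $H_J$-valued $L^2$ form on $\Gamma_J$ with $du_J\in L^2$, such that for every $J$ and every smooth form $\vp$ on the closed simplex $\Gamma_J$,
\begin{equation}\label{stokes}
\int_{\Gamma_J}d(u_J\wedge\vp)=\sum_{j\in J}\Big(\int_{\Gamma_{J\setminus j}}u_{J\setminus j}\wedge\vp\Big)\Big|_{E_J}.
\end{equation}
Here the facets carry the boundary orientation. We give $\cW$ the norm $\sum_J(\|u_J\|_{L^2}+\|du_J\|_{L^2})$. Taking $\vp=1$ shows that the integrals of a closed $u\in\cW$ form a cocycle. Its class $[u]\in H^*(\mathcal{C})$ depends continuously on $u$.

\begin{lem}\label{dense}
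Every $u\in\cW$ is a limit in $\cW$ of forms $u^\ve\in\cA$, which are closed if $u$ is closed.
\end{lem}
\begin{proof}
On $\R^I\setminus\R^I_{\leq0}$ let $P(x)=x^+/\sum_ix_i^+$, where $x_i^+=\max(x_i,0)$. The interior $R_J$ of $P^{-1}(\Gamma_J)$ is, up to a null set, the union over nonempty $J'\subset J$ of the orthants
$$O_{J'}=\{x_j>0\text{ for }j\in J',\ x_i<0\text{ for }i\notin J'\}.$$
Define an $H_J$-valued $L^2_{\mathrm{loc}}$ form $U_J$ on $R_J$ by setting it equal to $P^*u_{J'}|_{E_J}$ on $O_{J'}$.

We claim that the distributional differential $dU_J$ is obtained from $du$ by the same rule. On $O_{J'}$ the map $P$ is the projection of a product onto the interior of $\Gamma_{J'}$. Integrating a test form along its fibers and using \eqref{stokes}, we get Stokes' formula for $U_J$ on each orthant. On the wall between $O_{J'}$ and $O_{J'\cup i}$ the boundary value from either side is $P^*u_{J'}|_{E_J}$. So the boundary terms cancel, which proves the claim.

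Let $\zeta_\ve$ be a smooth probability density supported in $(\ve,2\ve)^I$. If $x\in\Gamma_J$ and $v\in(\ve,2\ve)^I$, then $x-v\in R_J$. Hence the convolutions $U_J*\zeta_\ve$ are defined near $\Gamma_J$, and they fit together to give $u^\ve\in\cA$. By the claim, this operation commutes with $d$.

The form $U_J$ is the pullback of an $L^2_{\mathrm{loc}}$ form $\ti{u}_J$ on the affine span of $\Gamma_J$, which extends $u_J$. The restriction of $u^\ve$ to $\Gamma_J$ is the average over $v$ of the pullbacks of $\ti{u}_J$ by the affine maps
$$(x_j)_{j\in J}\mapsto\frac{(x_j-v_j)_{j\in J}}{1-\sum_{j\in J}v_j}.$$
These tend to the identity, so $u^\ve_J\to u_J$ in $L^2$. The same holds for $du$.
\end{proof}

\section{Limits of $(0,q)$-forms}\label{sectlim}
In this section we extract limits in $\cW$ from forms on $X_t$. From now on $t$ runs through a sequence tending to $0$. We call a sequence of smooth $(0,q)$-forms $a=a_t$ \emph{bounded} if
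$$\|a\|'+\|Da\|'\leq C.$$

We start with the test forms. For a smooth form $\vp$ on $\R^I$, let $\vp^\sharp$ be the form of type $(0,*)$ on $X_t$ obtained by composing the coefficients with $x$ and replacing each $dx_i$ by $Dx_i$. Then
$$D\vp^\sharp=(d\vp)^\sharp,\qquad|\vp^\sharp|_{\omega'}\leq C.$$
Let $J=\{j_0,\dots,j_p\}$, and orient $\Gamma_J$ by $dx_{j_1}\wedge\dots\wedge dx_{j_p}$. A \emph{$J$-form} is a smooth $(0,k)$-form $\gamma$ on $\X$ with values in $K_\X(\sum_{j\in J}E_j)$. Writing $\gamma=\gamma_t\wedge d\pi/\pi$ defines an $(n,k)$-form $\gamma_t$ on $X_t$. Writing locally
$$\gamma=\rho\wedge\frac{dz_{j_1}}{z_{j_1}}\wedge\dots\wedge\frac{dz_{j_p}}{z_{j_p}}\wedge\frac{dz_{j_0}}{z_{j_0}}$$
and pulling $\rho$ back to $E_J$ defines an $(n-p,k)$-form $\Res_J\gamma$. Both operations commute with $\db$, and every smooth $(n-p,k)$-form on $E_J$ is a residue.

\begin{lem}\label{test}
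There are constants $c_p\neq0$ such that $\psi_J(\vp,\gamma)=c_p\ell^{-p/2}\vp^\sharp\wedge\gamma_t$ satisfies
\begin{gather}
\limsup_{t\to0}\|\psi_J(\vp,\gamma)\|'\leq C\|\vp|_{\Gamma_J}\|_{L^2}\|\Res_J\gamma\|_{L^2},\label{test1}\\
\lim_{t\to0}\int_{X_t}\psi_J(\vp,\gamma)=\int_{\Gamma_J\times E_J}\vp\wedge\Res_J\gamma.\label{test2}
\end{gather}
\end{lem}
\begin{proof}
We work in an adapted chart with index set $K$. There $\gamma_t=\alpha\wedge\nu$, where $\alpha$ is a smooth $(0,k)$-form on $\X$, and
$$\nu\wedge\frac{d\pi}{\pi}=\Big(\prod_{i\in K\setminus J}z_i\Big)\bigwedge_{k\in K}\frac{dz_k}{z_k}\wedge dw.$$
The measure $|\psi_J|^2_{\omega'}\omega'^n$ is a constant times $|\vp^\sharp\wedge\alpha|^2_{\omega'}\,\ell^{-p}|\nu\wedge\ov{\nu}|$, and the first factor is bounded.

If $J\not\subset K$, polar coordinates show that $\ell^{-p}|\nu\wedge\ov\nu|$ has mass $O(1/\ell)$, so the chart does not contribute. If $J\subset K$, we use as coordinates $-\ell^{-1}\log|z_j|$ and $\arg z_j$ for $j=j_1,\dots,j_p$, together with $w$ and the $z_i$ with $i\in K\setminus J$. Then $\ell^{-p}|\nu\wedge\ov\nu|$ is a fixed multiple of Lebesgue measure, on a domain which converges to the product of $\Gamma_J$, a torus $T^p$, and a chart of $E_J$. With respect to this measure, the following bounded quantities tend to zero in measure:
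$$z_j\ \text{ and }\ |d\ov{z}_j|_{\omega'}\leq C\sqrt{\ell}\,|z_j|\quad(j\in J),\qquad x_i\ \text{ and }\ |Dx_i|_{\omega'}\quad(i\notin J).$$
For the last one, note that $|Dx_i|_{\omega'}\leq C/(\sqrt{\ell}\,|s_i|)$. Also $\sum_iDx_i=0$. Hence in the limit only the pullbacks of $\vp$ to $\Gamma_J$ and of $\alpha$ to $E_J$ matter, and \eqref{test1} follows by bounded convergence.

For $j\in J$, the form $\ell^{-1/2}Dx_j\wedge dz_j/z_j$ has leading term $i\,dx_j\wedge d\arg z_j$. Integrating over $T^p$ gives \eqref{test2} for a suitable $c_p$ depending only on $p$.
\end{proof}

We say that a bounded sequence $a$ \emph{converges} to a collection $a_\infty=(a_J)$ of $H_J$-valued $L^2$ forms if
\begin{equation}\label{conv}
\int_{X_t}a\wedge\psi_J(\vp,\gamma)\to\int_{\Gamma_J\times E_J}a_J\wedge\vp\wedge\Res_J\gamma
\end{equation}
for all $J$, all $\vp$, and all $J$-forms $\gamma$ with $\db$-closed residue. By Serre duality on $E_J$, the limit is unique.

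Given $u\in\cA$, write it as in \eqref{elem} and extend each $\beta$ to a smooth form $\ti\beta$ of type $(0,*)$ on $\X$. We call $u^\sharp=\sum f^\sharp\wedge\ti\beta$ a \emph{lift} of $u$.

\begin{prop}\label{limit}
\begin{itemize}
\item[(a)] A lift of $u\in\cA$ satisfies $|u^\sharp|_{\omega'}+|Du^\sharp|_{\omega'}\leq C$ and converges to $u$.
\item[(b)] Every bounded sequence $a$ has a subsequence which converges to some $a_\infty\in\cW$, and along which $Da$ converges to $da_\infty$.
\end{itemize}
\end{prop}
\begin{proof}
(a) On the support of $f^\sharp$ we have $|s_j|\leq|t|^\delta$ for all $j\in J$, for some $\delta>0$. The pullback of $\db\ti\beta$ to $E_J$ vanishes, so \eqref{model} gives $|D\ti\beta|_{\omega'}\leq C\ell|t|^\delta$ there. This proves the bound. The convergence is \eqref{test2}, applied to $f\wedge\vp$ and $\ti\beta\wedge\gamma$.

(b) If $\Res_J\gamma=0$, the left side of \eqref{conv} tends to zero by \eqref{test1}. If $\gamma=\db\gamma'$ for a $J$-form $\gamma'$, then by Stokes it equals
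$$\pm\ell^{-\frac12}\int_{X_t}\Big(Da\wedge\psi_J(\vp,\gamma')+(-1)^qa\wedge\psi_J(d\vp,\gamma')\Big),$$
which also tends to zero. So only the class of $\Res_J\gamma$ in $H^*(E_J,K_{E_J})=H_J^*$ matters. By \eqref{test1}, a diagonal argument and the Riesz theorem, a subsequence of $a$ converges to some $(a_J)$. We may assume that $Da$ converges too, say to $(a'_J)$.

It remains to prove that $a'_J=da_J$ and that \eqref{stokes} holds. The residue identifies $K_{E_J}$ with the quotient of $K_\X(\sum_JE_i)$ by the sum over $j\in J$ of the subsheaves $K_\X(\sum_{J\setminus j}E_i)$. Smooth functions are flat over holomorphic functions \cite{Ma}, so tensoring a coherent sheaf with the Dolbeault complex of $\X$ is an exact functor which gives a fine resolution. Therefore each class in $H^k(E_J,K_{E_J})$ is represented by $\rho=\Res_J\gamma$ for a $J$-form $\gamma$ with
$$\db\gamma=\sum_{j\in J}\gamma^{(j)},\qquad\gamma^{(j)}\text{ a }(J\setminus j)\text{-form}.$$
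The form $\Res_{J\setminus j}\gamma^{(j)}$ is $\db$-closed, since away from $E_j$ it equals $\db\Res_{J\setminus j}\gamma$. When $p=0$ the form $\gamma^{(j)}$ has no pole, and $\|\gamma^{(j)}_t\|'=O(|t|\ell^n)$ is negligible.

We now pass to the limit in $\int_{X_t}D(a\wedge\psi_J(\vp,\gamma))=0$. The factor $\sqrt\ell$ in $D\gamma_t$ changes $\ell^{-p/2}$ to $\ell^{-(p-1)/2}$, so we obtain
\begin{equation}\label{gysin}
\int_{\Gamma_J\times E_J}\big(a'_J\wedge\vp+(-1)^qa_J\wedge d\vp\big)\wedge\rho=\sum_{j\in J}\int_{\Gamma_{J\setminus j}\times E_{J\setminus j}}a_{J\setminus j}\wedge\vp\wedge\rho_j.
\end{equation}
Here the facets have the boundary orientation, and $\rho_j$ is a constant multiple of $\Res_{J\setminus j}\gamma^{(j)}$, independent of $a$ and $\vp$.

Taking $\vp$ to vanish near $\partial\Gamma_J$ gives $a'_J=da_J$. To identify $\rho_j$, apply \eqref{gysin} to a lift of $f\wedge\beta$, where $\beta\in H_{J\setminus j}$ and $f$ is supported near an interior point of $\Gamma_{J\setminus j}$. By (a) and the usual Stokes theorem, we get
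$$\int_{E_{J\setminus j}}\beta\wedge\rho_j=\int_{E_J}\beta\wedge\rho.$$
Substituting this in \eqref{gysin} gives \eqref{stokes}, since the class of $\rho$ was arbitrary.
\end{proof}

\section{Convergence of the Serre pairing}\label{sectpair}
The convergence above is only weak. We now show that it nevertheless preserves the pairing in \eqref{star}. This is a version of the div-curl lemma of Murat and Tartar \cite{Mu}.

If $J\in\cT$, then $\Omega/\pi$ is a holomorphic $J$-form near $E_J$. Let $\Omega_J$ be its residue, and define a continuous bilinear form on $\cW$ by
$$B(u,v)=\sum_{J\in\cT}\int_{\Gamma_J\times E_J}u_J\wedge v_J\wedge\Omega_J.$$

\begin{prop}\label{pair}
Suppose $m>0$. Let $a,b$ be bounded sequences of degrees $q$ and $n-q$, which converge to $a_\infty$ and $b_\infty$. Assume that either $|a|_\omega+|b|_\omega\leq C$, or $|a|_{\omega'}\leq C$. Then
$$\int_{X_t}a\wedge b\wedge\hO\to B(a_\infty,b_\infty).$$
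\end{prop}

For the proof we move the forms to a space where variables can be separated. The following construction also applies when $m=0$.

Fix $J=\{0,\dots,m\}\in\cT$. Let $N\to E_J$ be the principal $(\C^*)^m$-bundle formed by the nonzero vectors in $\cO(E_1),\dots,\cO(E_m)$. The functions $y_j$ and $x_j=y_j/\ell$ for $1\leq j\leq m$ make sense on $N$. We give $N$ the complete Hermitian metric and the holomorphic form
$$\omega_N=\omega_\X|_{E_J}+\frac1\ell\sum_{j=1}^mi\partial y_j\wedge\db y_j,\qquad\Omega_N=c_m\ell^{-\frac m2}\,\Omega_J\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}.$$
The curvature and torsion of $\omega_N$ are uniformly bounded, and so is $|\Omega_N|$. Write $\|\cdot\|_N$ for the $L^2$ norm. An $H_J$-valued form $v=\sum f\wedge\beta$ on $\R^m$ gives a form $v^\sharp=\sum f^\sharp\wedge\beta$ on $N$, with $\|v^\sharp\|_N\asymp\|v\|_{L^2}$. If $v$ is smooth, it also gives $v^\sharp=\sum f^\sharp\wedge\ti\beta$ on $X_t$.

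Fix a small $\delta>0$ and put $\delta'=\delta/(100|I|)$. Let $\chi:\R^I\to[0,1]$ be smooth and supported where $x_j\geq2\delta$ for $j\in J$ and $x_i\leq\delta'/2$ for $i\notin J$. We regard $\chi$ as a function on $X_t$.

\begin{lem}\label{move}
There are linear maps $a\mapsto a_N$, from $(0,q)$-forms on $X_t$ to smooth $(0,q)$-forms on $N$ supported where $0\leq x_j\leq1$, with the following properties. If $\|a\|'+\|\db a\|'\leq C$ and $\|b\|'+\|\db b\|'\leq C$, and $v$ is a fixed smooth compactly supported $H_J$-valued form on $\R^m$, then
\begin{gather}
\|a_N\|_N\leq C,\qquad\|\db a_N\|_N\leq C\|\db a\|'+C\ell^{-\frac12},\label{move1}\\
\int_Na_N\wedge b_N\wedge\Omega_N=\int_{X_t}\chi^2a\wedge b\wedge\hO+o(1),\label{move2}\\
\int_Na_N\wedge v^\sharp\wedge\Omega_N=\int_{X_t}\chi a\wedge v^\sharp\wedge\hO+o(1).\label{move3}
\end{gather}
\end{lem}
\begin{proof}
Let $V_t\subset X_t$ be the set where $x_j>\delta$ for $j\in J$ and $x_i<\delta'$ for $i\notin J$. Choose a smooth retraction $r$ of a neighborhood of $E_J$ onto $E_J$, and unitary isomorphisms $\cO(E_j)\cong r^*\cO(E_j)$ which are the identity along $E_J$. These give a map
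$$\Phi=(r,s_1,\dots,s_m):V_t\to N,$$
which preserves $x_1,\dots,x_m$.

In an adapted chart at a point of $E_J$, write $\pi=z_0\cdots z_mh(w)$, where $w$ now denotes all the remaining coordinates and $h$ is a product of some of them. On $V_t$ we use $(\log z_1,\dots,\log z_m,w)$ as coordinates. The factors of $h$ have size at least $C^{-1}|t|^{\delta'}$, so $z_0,\dots,z_m$ are $O(|t|^{\delta/2})$ in $C^2$. This remains true on the coordinate ball of radius $|t|^{\delta/4}$ about any point of $V_t$. In these coordinates $\Phi$ therefore differs from the identity by $O(|t|^{\delta/2})$ in $C^2$, and in particular it is an embedding.

We identify $V_t$ with its image. With respect to $\omega_N$, the two complex structures differ by $O(|t|^{\delta/3})$ in $C^1$. The forms $\hO$ and $\Omega_N$, and the two versions of $v^\sharp$, differ pointwise by $O(|t|^{\delta/3})$.

Let $\omega''$ be a Hermitian metric on $X_t$ which on $V_t$ is the $(1,1)$-part of $\omega_N$. There $\omega''\leq C\omega'$, and the $L^2$ norm of a $(0,q)$-form increases with the metric. Since $|\db\chi|_{\omega'}\leq C\ell^{-1/2}$, the form $f=\chi a$ satisfies the bounds \eqref{move1} in $L^2(\omega'')$.

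We have no bound on the full gradient of $f$, so we smooth it before changing the complex structure. Let $\mathcal{D}=\db+\db^*$ be defined by $\omega''$, and let $\tau=|t|^{\delta/6}$. Choose an even Schwartz function $F$ with $F(0)=1$ whose Fourier transform is supported in $[-1,1]$, and put $\ti f=F(\tau\mathcal{D})f$. Then $\db\ti f=F(\tau\mathcal{D})\db f$. With $G(s)=(1-F(s))/s^2$, we have
\begin{equation}\label{smooth}
f-\ti f=\db\big(\tau^2\db^*G(\tau\mathcal{D})f\big)+\tau^2\db^*G(\tau\mathcal{D})\db f,
\end{equation}
and the operator $\tau^2\db^*G(\tau\mathcal{D})$ has norm $O(\tau)$. By finite propagation speed \cite{CGT}, all these forms are supported within distance $\tau$ of the support of $\chi$, hence compactly in $V_t$. Also $\mathcal{D}\ti f$ has norm $O(1/\tau)$, so G\aa rding's inequality gives $\|\nabla\ti f\|_N\leq C/\tau$.

Define $a_N$ to be the $(0,q)$-part of $\ti f$ for the complex structure of $N$. Then $a_N-\ti f$ and $\db_Na_N-\db\ti f$ both have $L^2$ norm $O(|t|^{\delta/3}/\tau)=O(\tau)$. This proves \eqref{move1}. By \eqref{smooth} and Stokes, replacing $\chi a$ or $\chi b$ by its smoothing changes the integrals on the right of \eqref{move2} and \eqref{move3} by $O(\tau)$. Passing to $N$ changes them by another $O(\tau)$.
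\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
Under either hypothesis, every measurable $S\subset X_t$ satisfies
$$\int_S|a\wedge b\wedge\hO|\leq C\mu_t(S)^{\frac12}.$$
In the second case this follows from Cauchy-Schwarz and \eqref{volume}. For each $J\in\cT$ we can choose a cutoff $\chi$ as above which equals $1$ near an arbitrarily large compact subset of the interior of $\Gamma_J$. These cutoffs have disjoint supports. By \eqref{volume} it is therefore enough to prove, for fixed $J$ and $\chi$ and along a subsequence of any given sequence, that
\begin{equation}\label{local}
\int_Na_N\wedge b_N\wedge\Omega_N\to\int_{\Gamma_J\times E_J}\chi^2a_J\wedge b_J\wedge\Omega_J.
\end{equation}
By \eqref{move3} and \eqref{conv} we have
\begin{equation}\label{weak}
\int_Na_N\wedge v^\sharp\wedge\Omega_N\to\int_{\Gamma_J\times E_J}\chi a_J\wedge v\wedge\Omega_J
\end{equation}
for smooth compactly supported $v$, and hence for all $v\in L^2(\R^m)$. The same holds for $b$.

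We next separate variables on $N$. Every $(0,q)$-form is a sum of products of the $\db y_j$ with horizontal forms. Let $\partial_{y_j}$ and $\partial_{\theta_j}$ be the generators of the $(\C^*)^m$-action. Since $\db y_j$ is $\db$-closed,
$$\db=\db_H+\db_V,\qquad\db_V=\sum_{j=1}^m\db y_j\wedge(\partial_{y_j}-i\partial_{\theta_j}),$$
where $\db_H$ acts on the horizontal factor. The metric is $(\C^*)^m$-invariant. So $\db_H$ and its adjoint commute with $\partial_{y_j},\partial_{\theta_j}$, and they anticommute with exterior and interior multiplication by $\db y_j$. It follows that
$$DD^*+D^*D=\ell(\db_H+\db_H^*)^2-c\sum_{j=1}^m(\partial_{x_j}^2+\ell^2\partial_{\theta_j}^2)$$
for a constant $c>0$, and the terms on the right commute. On torus-invariant forms, $\db_H$ is the $\db$ operator of the fixed compact K\"ahler manifold $E_J$.

Fix $R>0$, and let $\Pi_R$ be the spectral projector of $DD^*+D^*D$ for $[0,R]$. For large $\ell$, the formula above shows that $\Pi_R$ is the composition of three operations: averaging over the torus, harmonic projection to $H_J$ along $E_J$, and the Fourier cutoff $Q_R$ to $c|\xi|^2\leq R$ in the variable $x\in\R^m$. The first two send $a_N$ to $v_t^\sharp$, where $v_t$ is bounded in $L^2$ and supported in a fixed compact set. Pass to a subsequence with $v_t\rightharpoonup v_\infty$. Then $Q_Rv_t\to Q_Rv_\infty$ strongly.

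By \eqref{move1} and the spectral theorem,
$$a_N=(Q_Rv_t)^\sharp+Du+u',\qquad\|u\|_N+\|u'\|_N\leq CR^{-\frac12}.$$
We wedge with $b_N\wedge\Omega_N$ and integrate by parts in the second term. Using \eqref{move1} and \eqref{weak} for $b$, we get
$$\int_Na_N\wedge b_N\wedge\Omega_N=\int_{\Gamma_J\times E_J}Q_Rv_\infty\wedge\chi b_J\wedge\Omega_J+O(R^{-\frac12})+o(1).$$
Letting $t\to0$ and then $R\to\infty$, the left side tends to $\int v_\infty\wedge\chi b_J\wedge\Omega_J$.

The same argument applies with $v^\sharp$ in place of $b_N$, for smooth compactly supported $v$. Comparing the result with \eqref{weak} gives
$$\int v_\infty\wedge v\wedge\Omega_J=\int\chi a_J\wedge v\wedge\Omega_J.$$
By density we may take $v=\chi b_J$, and \eqref{local} follows.
\end{proof}

\begin{cor}\label{parts}
For $u,v\in\cW$ we have
\begin{equation}\label{ibp}
B(du,v)+(-1)^{\deg u}B(u,dv)=0.
\end{equation}
If $u$ and $v$ are closed and $[u]=0$, then $B(u,v)=0$.
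\end{cor}
\begin{proof}
For $u,v\in\cA$, pass to the limit in $\int_{X_t}D(u^\sharp\wedge v^\sharp)\wedge\hO=0$, using Propositions \ref{limit} and \ref{pair}. The general case follows from Lemma \ref{dense}. If $v$ is closed, then by \eqref{ibp} and Lemma \ref{cohom} the restriction of $B(\cdot,v)$ to closed elements of $\cA$ is a linear function of their class in $H^*(\mathcal{C})$. Since $[u^\ve]\to[u]=0$, we get $B(u,v)=\lim B(u^\ve,v)=0$.
\end{proof}

\section{Eigenvalue lower bound}\label{sectgap}
We can now prove our main theorem.

\begin{proof}[Proof of Theorem \ref{th1}]
The statement is scale invariant, so we work with $\omega$. If it fails, there are $q$ and a sequence $t\to0$ such that $\Box$ has an eigenvalue $\ve_t^2>0$ on $(0,q)$-forms with $\ve_td_t\to0$. Adding one such eigenform to an orthonormal basis of the harmonic $(0,q)$-forms gives $h^q+1$ orthonormal forms $a^0,\dots,a^{h^q}$.

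Let $a$ be any combination of these with $\|a\|=1$, and let $b=\star a$. By Lemma \ref{eigen} and \eqref{star},
\begin{equation}\label{small}
|a|_\omega+|b|_\omega+\|a\|'+\|b\|'\leq C,\qquad\|\db a\|'+\|\db b\|'\leq C\ve_t,\qquad\int_{X_t}a\wedge b\wedge\hO=1.
\end{equation}

Suppose first that $m>0$. Then $d_t^2\asymp\ell$, so $\|Da\|'+\|Db\|'\to0$. By Proposition \ref{limit}, after passing to a subsequence, all the $a^i$ and $\star a^i$ converge to closed elements of $\cW$. The $h^q+1$ classes $[a^i_\infty]$ lie in $H^q(\mathcal{C})$, which has dimension $h^q$ by Lemma \ref{cohom}. So we can choose $a$, with coefficients independent of $t$, such that $[a_\infty]=0$. Corollary \ref{parts} gives $B(a_\infty,b_\infty)=0$. But Proposition \ref{pair} and \eqref{small} give $B(a_\infty,b_\infty)=1$, a contradiction.

Suppose now that $m=0$, so that $\ve_t\to0$. The central fiber $Y$ of a relatively minimal dlt model has dual complex $\Sk(X)$, which is a single point \cite{KNX,NX}. Thus there is a unique component $E_0$ with $\kappa_0=0$, and $Y$ is a klt variety birational to $E_0$. Klt singularities are rational and Du Bois, so by \cite{DJ,KK} again,
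$$\dim H^q(E_0,\cO)=\dim H^q(Y,\cO)=h^q.$$
Apply Lemma \ref{move} with $N=E_0$, and with $\chi=1$ near the vertex of $E_0$. By the dimension count, for each $t$ we can choose $a$ so that $a_N$ has no harmonic part. Here $N$ is a fixed compact manifold, and $\|\db a_N\|_N+\|\db b_N\|_N\to0$ by \eqref{move1}. Hodge theory therefore gives $a_N=\db u+u'$, with $\|u\|_N\leq C$ and $\|u'\|_N\to0$. Integrating by parts,
$$\int_Na_N\wedge b_N\wedge\Omega_N\to0.$$
On the other hand $\mu_t(\{\chi\neq1\})\to0$ by \eqref{volume}, so this integral tends to $1$ by \eqref{move2} and \eqref{small}. This is again a contradiction.
\end{proof}

\section{Eigenvalue convergence}\label{sectconv}
In this section $m=n$, and we prove Theorem \ref{th2}. For $J\in\cT$ the stratum $E_J$ is now a point, so $H_J=\C$ and $\Omega_J$ is a nonzero number.

We use the following result. It combines \cite{L1,L2,L3} with the existence of valuatively independent bases \cite{BL}; see \cite[\S2]{L3} for a summary.

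\begin{thm}[Li, Blum-Liu]\label{syz}
There is an open subset $U$ of the union of the open $n$-dimensional faces of $\Sk(X)$, with $\mu_0(U)=1$, and a smooth metric $g=\sum g_{jk}dx_jdx_k$ on $U$, with the following properties. The matrix $(g_{jk})$ is locally a Hessian and has constant determinant, and
$$\omega_t=(1+o(1))\,2i\sum_{j,k=1}^ng_{jk}(x)\,\partial x_j\wedge\db x_k$$
as positive $(1,1)$-forms, uniformly over compact subsets of $U$.
\end{thm}

We equip complex $q$-forms on $U$ with the inner product
$$\langle u,v\rangle=2^{-q}\int_U(u,v)_g\,d\mu_0.$$
The measure $\mu_0$ is a constant multiple of the volume of $g$. The factor $2^{-q}$ accounts for the fact that $|Dx_j|^2_\omega\to\frac12|dx_j|^2_g$.

Let $\cW(\Sk)$ be defined like $\cW$, using only the faces of $\Sk(X)$ and constant coefficients $\C$. Every element of $\cW$ restricts to one of $\cW(\Sk)$. Lemma \ref{dense} holds for $\cW(\Sk)$ with the same proof, and shows that smooth forms on $\R^I$ are dense in it. These belong to $\cA$, so \eqref{ibp} holds on $\cW(\Sk)$. The second statement of Corollary \ref{parts} follows as before, with the class taken in $H^*(\Sk(X),\C)$.

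Let $\cW_g$ be the space of forms $u$ on $U$ which are restrictions of elements of $\cW(\Sk)$ and satisfy $u,du\in L^2(U,g)$. It contains the smooth compactly supported forms on $U$, and it is preserved by $d$. We still write $d$ for the closure of $d|_{\cW_g}$ in $L^2(U,g)$, and $d^\dagger$ for its adjoint. Because of the factor $2^{-q}$, the Hodge Laplacian of $g$ is the self-adjoint operator
$$\Box_g=2(dd^\dagger+d^\dagger d).$$
Similarly, the Hodge Laplacian of $\omega_t$ on $(0,q)$-forms is $\Box_t=2(DD^*+D^*D)$, where the adjoint is taken with respect to $\omega$.

\begin{proof}[Proof of Theorem \ref{th2}]
Define a pointwise antilinear map $\star$ on forms on $U$ by $B(u,\star v)=\langle u,v\rangle$. If $u$ is smooth and compactly supported in $U$, then Theorem \ref{syz} gives
\begin{equation}\label{flat}
\|u^\sharp\|\to\|u\|,\qquad\|Du^\sharp\|\leq C,\qquad\|\star u^\sharp-(\star u)^\sharp\|\to0.
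\end{equation}

Call a sequence $a$ \emph{low} if $\|a\|\leq C$ and $a$ is a sum of eigenforms of $\Box_t$ with eigenvalues at most $C$. If $a$ is low, so are $Da$, $D^*a$ and $\star a$. By Lemma \ref{eigen}, a low sequence is bounded and satisfies $|a|_\omega\leq C$. We pass to subsequences so that all the low sequences under consideration converge.

We first show that inner products converge. Let $a$ be low and let $u$ be as in \eqref{flat}. Then
\begin{equation}\label{weak2}
\langle a,u^\sharp\rangle=\int_{X_t}a\wedge(\star u)^\sharp\wedge\hO+o(1)\to B(a_\infty,\star u)=\langle a_\infty,u\rangle.
\end{equation}
Hence $a_\infty\in L^2(U,g)$. The same holds for $da_\infty=(Da)_\infty$, so $a_\infty\in\cW_g$. Furthermore $B(u,(\star a)_\infty)=\lim\langle u^\sharp,a\rangle=\langle u,a_\infty\rangle$, so $(\star a)_\infty=\star a_\infty$ on $U$. Proposition \ref{pair} now shows that for any two low sequences,
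\begin{equation}\label{strong}
\langle a',a\rangle=\int_{X_t}a'\wedge\star a\wedge\hO\to B(a'_\infty,\star a_\infty)=\langle a'_\infty,a_\infty\rangle.
\end{equation}

Next we show that adjoints converge. If $a$ has degree $q$, then $\star D^*a=(-1)^qD\star a$ by \eqref{star} and Stokes. For $u\in\cW_g$ of degree $q-1$, \eqref{ibp} therefore gives
$$\langle du,a_\infty\rangle=B(du,(\star a)_\infty)=(-1)^qB(u,(D\star a)_\infty)=\langle u,(D^*a)_\infty\rangle.$$
So $a_\infty$ lies in the domain of $d^\dagger$, and $d^\dagger a_\infty=(D^*a)_\infty$. Applying this also to $Da$, we see that $a_\infty$ lies in the domain of $\Box_g$ and
\begin{equation}\label{intertwine}
\Box_ga_\infty=(\Box_ta)_\infty.
\end{equation}

Now let $\lambda_1(t)\leq\lambda_2(t)\leq\cdots$ be the eigenvalues of $\Box_t$ on $(0,q)$-forms, with orthonormal eigenforms $a^k$. Pass to a subsequence along which $\lambda_k(t)\to\lambda_k\in[0,\infty]$ for every $k$, and $a^k$ converges whenever $\lambda_k<\infty$. The dimension bound in Lemma \ref{eigen} shows that $\lambda_k\to\infty$. By \eqref{strong} and \eqref{intertwine}, the $a^k_\infty$ are orthonormal eigenforms of $\Box_g$ with eigenvalues $\lambda_k$.

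We claim that they form a complete system. Let $u$ be as in \eqref{flat}, and let $\Pi$ be the spectral projector of $\Box_t$ for $[0,\Lambda]$. Then
$$(1-\Pi)u^\sharp=Dv+v',\qquad\|v\|+\|v'\|\leq C\Lambda^{-\frac12},\qquad\|Dv\|\leq C,$$
where $C$ depends on $u$ but not on $\Lambda$. By \eqref{flat} and Stokes,
$$\langle Dv,u^\sharp\rangle=\pm\int_{X_t}v\wedge D(\star u)^\sharp\wedge\hO+o(1)=O(\Lambda^{-\frac12})+o(1).$$
Therefore $\|(1-\Pi)u^\sharp\|^2\leq C\Lambda^{-1/2}+o(1)$. Letting $t\to0$ and using \eqref{weak2},
$$\|u\|^2\leq\sum_{\lambda_k\leq\Lambda}|\langle u,a^k_\infty\rangle|^2+C\Lambda^{-\frac12}.$$
Letting $\Lambda\to\infty$ proves the claim. In particular all the $\lambda_k$ are finite, and they are exactly the eigenvalues of $\Box_g$, counted with multiplicity. The operator $\Box_g$ does not depend on the subsequence, so $\lambda_k(t)\to\lambda_k$ as $t\to0$.

Finally, by Theorem \ref{th1} the kernel of $\Box_g$ on $q$-forms has dimension $h^q$, and it consists of limits $a_\infty$ of harmonic forms. If such a limit has class zero in $H^q(\Sk(X),\C)$, then $\|a_\infty\|^2=B(a_\infty,(\star a)_\infty)=0$, because $(\star a)_\infty$ is closed. So the kernel injects into $H^q(\Sk(X),\C)$. On the other hand $\Sk(X)$ is homotopy equivalent to $\Gamma$ \cite{KNX,NX}, and $H^q(\Gamma,\C)$ is a direct summand of $H^q(\mathcal{C})$, which has dimension $h^q$. Hence the injection is an isomorphism.
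\end{proof}

\end{document}
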